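\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\gz}{\mathfrak g_{\bar0}}
\newcommand{\go}{\mathfrak g_{\bar1}}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. #2.}\ }
\title{BINARY NONLINEARIZATION OF THE SUPER AKNS SYSTEMS OF BASIC LIE SUPERALGEBRAS UNDER IMPLICIT SYMMETRY CONSTRAINTS OF EVERY ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Implicit symmetry constraints of every order $k\ge1$ are imposed on the super AKNS hierarchies of $gl(m|n)$, $osp(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$. In explicit polynomial Darboux coordinates, the $x$-part and all $t$-parts become commuting super Hamiltonian systems. We prove that they are Liouville integrable, with algebraic integrals, when the eigenfunctions lie in vector modules or in modules with a locally free Borel orbit. For vector modules, the usual polynomial integrals are complete exactly when the superalgebra has no non-isotropic odd root. Thus they are complete for $gl(m|n)$ and $osp(2m|2n)$. For $osp(1|2)$ and $k=1$, only $2N+1$ of them are independent, instead of the $3N+2$ previously asserted.
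\end{abstract}

\section{Introduction}

The nonlinearization of Lax pairs goes back to Cao \cite{cao}. One ties the potentials to finitely many eigenfunctions, and the Lax pair turns into commuting finite-dimensional Hamiltonian systems. Ma and Strampp \cite{mastrampp} added the adjoint eigenfunctions, which gives binary nonlinearization. Constraints of higher order, also called implicit constraints, were studied in Refs.~\cite{zeng,lima}. In the purely even case, the integrability of the resulting rational Lax matrices is explained by the geometry of loop algebras and Higgs fields \cite{ahh,hitchin,markman}.

The super AKNS system \cite{gurses} is based on $osp(1|2)$. It was nonlinearized under the explicit constraint in Ref.~\cite{he}. Yu, Han and He \cite{yhh} then treated the implicit constraint of order one. They obtained Hamiltonian systems on $\mathbb R^{4N+2|2N+2}$ and stated that $3N+2$ commuting integrals are functionally independent. Later papers dealt with the super Dirac and super cKdV systems \cite{dirac,ckdv}, a two-component system \cite{two}, and $sl(2|1)$ \cite{zhou}. Related Gaudin and Garnier models were studied for $osp(1|2)$ \cite{bm} and, recently, for $gl(1|1)$ \cite{zeitlin}. As far as we know, these works treat one small superalgebra at a time. They leave open whether the constrained flows are integrable for general superalgebras and orders, and which integrals account for the odd variables.

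This paper answers both questions. The answer is read off from the values of the spectral parameter at which an odd root vanishes on the Lax matrix. A zero of an isotropic root carries a fermionic oscillator, whose action is a function of the usual integrals. A zero of a non-isotropic root carries an odd integral, which the usual integrals miss. We prove that these integrals, together with the even ones and the invariants of the individual eigenfunctions, form a complete system. As a consequence, the independence statement of Ref.~\cite{yhh} is incorrect for $osp(1|2)$, but its analogue holds at every order for $gl(m|n)$ and $osp(2m|2n)$.

Section 2 introduces the hierarchies and the constraints. Section 3 gives the Hamiltonian form, constructs the integrals and proves their completeness; the results are collected in Theorems 1 and 2. Section 4 contains conclusions and open cases.

\section{Implicit symmetry constraints of the super AKNS hierarchies}

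We work over $\C$. Let $\g=\gz\oplus\go$ be one of
\begin{equation}\label{list}
gl(m|n)\ \ (m+n\ge3),\qquad osp(m|2n),\qquad D(2,1;\alpha),\quad F(4),\quad G(3),
\end{equation}
where $m,n\ge1$. The following facts are standard \cite{musson}. There is a nondegenerate even invariant form $(\cdot,\cdot)$. We have $\g=\h\oplus\m$, where $\h$ is a Cartan subalgebra and $\m$ is the sum of the one-dimensional root spaces $\C e_\alpha$. If an odd root $\alpha$ is isotropic, then $\pm\alpha$ are the only roots proportional to it. If it is non-isotropic, then the proportional roots are $\pm\alpha,\pm2\alpha$, and their root vectors generate $osp(1|2)$. The second case occurs only for $osp(2m+1|2n)$ and $G(3)$.

Write $\gz=\gz'\oplus\fz$, with $\gz'$ semisimple and $\fz$ the center, and let $W$ be the Weyl group. No odd root vanishes identically on $\h'=\h\cap\gz'$. The center $\fz$ is nonzero only for $gl(m|n)$ and $osp(2|2n)$. In these cases all odd roots restrict on $\fz$ to $\pm\tau$ for one linear form $\tau$, which we extend by zero on $\gz'$. We fix $J\in\h$ such that
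\begin{equation}\label{J}
\alpha(J)\ne0\ \text{ for every root }\alpha,\qquad \tau(J)\neq0\ \text{ if }\fz\ne0 .
\end{equation}

Let $\Delta_1$ be the product of the positive isotropic odd roots, and let $\Delta_2$ be the product of all non-isotropic odd roots. Both are $W$-invariant. (A reflection can change $\Delta_1$ only by a sign, and the sign $-1$ would make $\Delta_1$ divisible by an even root.) We regard $W$-invariant polynomials as invariant polynomials on $\gz$. Then
\[
\Delta(X):=\det(\ad X|_{\go})=\pm\Delta_1(X)^2\Delta_2(X),\qquad X\in\gz .
\]
By a theorem of Berezin and Kac \cite[Proposition 1.5]{sergeev}, for every $f\in\C[\h]^W$ the product $\Delta f$ is the restriction of a $\g$-invariant polynomial on $\g$. Dividing by the extension of $\Delta$, we obtain a rational $\g$-invariant extension $f^\sharp$ of $f$.

Signs are handled by the even rules. All $\g$-valued quantities are even, and an odd scalar function is multiplied by an auxiliary odd constant before it enters a formula. The \emph{body} is obtained by setting all odd variables to zero and is denoted by a bar. Modules are finite-dimensional and integrate to a connected reductive algebraic group $G_0$ with Lie algebra $\gz$.

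The super AKNS spectral problem in a module $V$ and its adjoint in $V^*$ are
\begin{equation}\label{xpart}
\phi_x=M\phi,\qquad\psi_x=-M^{St}\psi,\qquad M=\lambda J+U,\quad U\in\m .
\end{equation}
The Drinfeld--Sokolov recursion \cite{ds} only needs $\ad J$ to be invertible on $\m$. It gives a unique series $T=\exp\sum_{i\ge1}T_i\lambda^{-i}$, with $\m$-valued differential polynomials $T_i$, such that $T^{-1}(\partial_x-M)T-\partial_x$ is $\h$-valued. Looking at the highest $\m$-valued coefficient, one sees that for a Laurent series $S$ in $\lambda^{-1}$,
\begin{equation}\label{stat}
S_x=[M,S]\iff \Ad T^{-1}(S)\text{ is $\h$-valued and independent of }x .
\end{equation}
For $a\in\h$ put $R_a=\Ad T(a)=\sum_{i\ge0}R_{a,i}\lambda^{-i}$. The $t$-parts are
\begin{equation}\label{tpart}
\phi_{t_{a,\ell}}=(\lambda^\ell R_a)_+\phi,\qquad
\psi_{t_{a,\ell}}=-(\lambda^\ell R_a)_+^{St}\psi\qquad(\ell\ge0),
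\end{equation}
where $+$ denotes the polynomial part. Their compatibility with (\ref{xpart}) is the hierarchy $U_{t_{a,\ell}}=[J,R_{a,\ell+1}]$. Since $R_{J,1}=U$, we have $t_{J,1}=x$.

Take distinct numbers $\lambda_1,\dots,\lambda_N$ $(N\ge0)$, modules $V_j$, and solutions $(\phi_j,\psi_j)$ at $\lambda=\lambda_j$. Define $\mu_j\in\g$ by $(X,\mu_j)=\langle\psi_j,X\phi_j\rangle$. Its $\m$-component is proportional to $\delta\lambda_j/\delta U$, and $\mu_{j,x}=[M(\lambda_j),\mu_j]$. Choose $k\ge1$ and a polynomial
\[
c(\lambda)=J\lambda^k+c_{k-1}\lambda^{k-1}+\dots+c_0,\qquad c_i\in\h ,
\]
and write $\Ad T(c)=\sum_{i\le k}C_i\lambda^i$. The \emph{symmetry constraint of order $k$} is
\begin{equation}\label{constraint}
(C_{-1})_{\m}=\sum_{j=1}^N(\mu_j)_{\m}.
\end{equation}
By (\ref{stat}), for $i\ge1$,
\begin{equation}\label{triang}
(C_{k-i})_{\m}=(\ad J)^{1-i}\partial_x^{i-1}U+\text{terms with fewer derivatives}.
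\end{equation}
So (\ref{constraint}) is a differential equation of order $k$ for $U$. For $osp(1|2)$, $V_j=\C^{2|1}$, $k=1$ and $c_0=0$, it is the constraint of Ref.~\cite{yhh} after a rescaling of the $\psi_j$.

Finally, introduce the Lax matrix
\begin{equation}\label{L}
L(\lambda)=L_\infty(\lambda)+\sum_{j=1}^N\frac{\mu_j}{\lambda-\lambda_j},\qquad L_\infty=(\Ad T(c))_+ .
\end{equation}
We have $L_x-[M,L]=[J,C_{-1}-\sum_j\mu_j]$. Hence the constraint is equivalent to $L_x=[M,L]$.

\section{Nonlinearization under the implicit symmetry constraints}

\step{1}{New variables}
Let $\n^\pm$ be the sums of the positive and the negative root spaces, and let $\Res$ denote the coefficient of $\lambda^{-1}$. Consider the coadjoint orbit
\[
\mathcal O=\{(\Ad g(c))_+:\ g\in\exp(\lambda^{-1}\g[[\lambda^{-1}]])\}.
\]
Each point equals $(\Ad e^Z(c))_+$ for a unique $Z=\sum_{i=1}^kZ_i\lambda^{-i}$ with $Z_i\in\m$. The $\m$-part of its coefficient of $\lambda^{k-i}$ is $[Z_i,J]$ plus a polynomial in $Z_1,\dots,Z_{i-1}$. By (\ref{triang}), $L_\infty$ therefore identifies the space of jets $(U,\dots,\partial_x^{k-1}U)$ with $\mathcal O$, polynomially in both directions.

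We use the triangular decomposition of such orbits, as in Ref.~\cite{hy}. Write $g=e^Qg_+g_{\h}$, with logarithms in $\n^-$, $\n^+$ and $\h$. The last factor fixes $c$ and can be dropped. Then, uniquely,
\[
L_\infty=(\Ad e^Q(c+Y))_+,\qquad Q=\sum_{i=1}^kQ_i\lambda^{-i}\in\n^-[\lambda^{-1}],\quad Y=\sum_{i=0}^{k-1}Y_i\lambda^i\in\n^+[\lambda].
\]
Let $P$ be the projection of $-\frac{e^{\ad Q}-1}{\ad Q}\,Y$ to $\n^+[\lambda]$. The change $Y\mapsto P$ is triangular, and
\[
\Res(c,g^{-1}dg)=\Res(Y,e^{-Q}de^Q)=-\Res(P,dQ).
\]
Thus $(Q,P)$ are polynomial Darboux coordinates for the bracket
\[
\{\Res(A,L_\infty),\Res(B,L_\infty)\}=-\Res([A,B],L_\infty).
\]
With the canonical pairs $(\phi_j,\psi_j)$ they give the phase space
\[
\PP=\mathcal O\times\prod_jT^*V_j=\C^{2d|2d'},\qquad 2d|2d'=k\dim\m+2\sum_j\dim V_j .
\]
We have $\{(X,\mu_j),(Y,\mu_j)\}=([X,Y],\mu_j)$. Adding the contributions of all factors gives
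\begin{equation}\label{r}
\{(X,L(\lambda)),(Y,L(\kappa))\}=\frac{([X,Y],L(\lambda)-L(\kappa))}{\kappa-\lambda}.
\end{equation}

\step{2}{Hamiltonians}
Say that a function $\Phi$ is \emph{of spectral type at $\kappa$} if $d\Phi=(Y,dL(\kappa))$ with $[Y,L(\kappa)]=0$. Here $\kappa$ may be a function on $\PP$; it is held fixed in $dL(\kappa)$. By (\ref{r}), the flow of $\Phi$ is
\begin{equation}\label{flow}
\dot L(\lambda)=\frac{[Y,L(\lambda)]}{\kappa-\lambda},\qquad\dot\phi_j=\frac{Y\phi_j}{\kappa-\lambda_j},\qquad\dot\psi_j=-\frac{Y^{St}\psi_j}{\kappa-\lambda_j}.
\end{equation}
Also by (\ref{r}), functions of spectral type at different points commute. Examples are the \emph{spectral invariants} $I(L(\kappa))$, where $I$ is a $\g$-invariant polynomial.

For large $\kappa$ we can write uniquely $L(\kappa)=\Ad\tilde T(D(\kappa))$, where $\log\tilde T\in\kappa^{-1}\m[[\kappa^{-1}]]$ and $D$ is $\h$-valued. These series converge, by the implicit function theorem at $J$. Define polynomials $H_{a,\ell}$ on $\PP$ by
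\[
(a,D(\kappa))=(a,c(\kappa))+\sum_{\ell\ge0}H_{a,\ell}\,\kappa^{-\ell-1}.
\]
The left side is of spectral type with $Y=\tilde R_a:=\Ad\tilde T(a)$. So the $H_{a,\ell}$ commute, and by (\ref{flow}) the flow of $H_{a,\ell}$ is generated by the matrix $(\lambda^\ell\tilde R_a)_+$.

For $H_{J,1}$ this matrix is $M$. Its flow is therefore the system (\ref{xpart}), (\ref{constraint}). Along this flow, (\ref{stat}) applies to $L$ and gives $\tilde T=T$, so $\tilde R_a=R_a$. Hence the flow of $H_{a,\ell}$ is the constrained $t$-part (\ref{tpart}). The coefficient of $\lambda^{k-1}$ in its Lax equation is $U_{t_{a,\ell}}=[J,R_{a,\ell+1}]$.

We call functions \emph{functionally independent} if the product of their differentials is a nonzero form. As in Ref.~\cite{yhh}, Liouville integrability asks for $d+d'$ independent integrals in involution. We shall construct these, and Step 9 will give a stronger normal form.

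\step{3}{Reduction to a centralizer}
Let $X_0\in\gz$ have semisimple part $s\in\h$. Let $\fl$ be the centralizer of $s$ in $\g$, and put $g(v)=\prod_{\beta(s)\ne0}\exp(v_\beta e_\beta)$ in a fixed order. Since $\ad X_0$ is invertible on $[\g,s]$, every $X$ near $X_0$ has a unique expression
\begin{equation}\label{descent}
X=\Ad g(v)(\pi(X)),\qquad\pi(X)\in\fl\text{ near }X_0,\quad v\text{ near }0 .
\end{equation}
The maps $v$ and $\pi$ are algebraic. The forms $g(v)^{-1}\partial g(v)/\partial v_\beta$ span a complement of $\fl$. Hence the infinitesimal action of $\g$ changes $v$ and moves $\pi(X)$ by an element of $\fl$. In particular, $\pi$ pulls $\fl$-invariant functions back to $\g$-invariant functions. The same holds for invariance modulo an invariant function.

\step{4}{Integrals of a single eigenfunction}
Call $V$ \emph{admissible} if there is a body point $x$ of $T^*V$ with the following properties. The element $y=\mu(x)$ is semisimple. Near $x$ there are commuting $\g$-invariant algebraic functions, each even or odd, whose differentials at $x$ are independent and whose number in each parity is
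\begin{equation}\label{site}
\tfrac12\left(\dim T^*V-\dim[\g,y]\right).
\end{equation}
We call them \emph{site integrals}. They commute with all entries of $L$. Admissibility at $x$ implies admissibility at every point of $G_0x$. There are two main classes of examples.

(a) \emph{Vector modules.} These are the defining modules of $gl(m|n)$ and $osp(m|2n)$, with either parity; if $V_{\bar0}$ is orthogonal we require $\dim V_{\bar0}\ge2$. Put $f=\langle\psi,\phi\rangle$. In the general linear and the symplectic cases, take an even weight vector $\phi$ and the dual weight covector $\psi$. In the orthogonal case, identify $V^*$ with $V$ and take an even orthonormal pair. Counting the roots that do not vanish on $y$ gives the following table, which verifies (\ref{site}).
\[
\begin{array}{c|c|c|c}
V&\dim T^*V&\dim[\g,y]&\text{site integrals}\\\hline
\C^{m|n},\ gl&2m|2n&(2m-2)|2n&f\\
\C^{2n|m},\ osp&4n|2m&(4n-2)|2m&f\\
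\C^{m|2n},\ osp&2m|4n&(2m-4)|4n&f,\ \ f'=(\phi,\phi)(\psi,\psi)
\end{array}
\]
The functions $f$ and $f'$ commute because $f$ generates $(\phi,\psi)\mapsto(t\phi,t^{-1}\psi)$.

(b) \emph{Large modules.} These are the modules in which $X\mapsto X\phi$ is injective on a Borel subalgebra $\fb=\h\oplus\n$ for some $\phi\in V_{\bar0}$. If $\gz$ is semisimple, the adjoint module is large. Indeed, $\ad\phi$ is invertible on $\go$ for generic $\phi$, and it is injective on $\fb_{\bar0}$ when $\phi$ is a principal nilpotent of the opposite Borel subalgebra; both conditions are open. This covers the three exceptional algebras.

To see that a large module is admissible, we adapt the cross-section idea of Knop \cite{knop}. Near $\phi$ there are $\dim V-\dim\fb$ independent $\fb$-invariant algebraic functions $u_i$ on $V$. Choose $y\in\h$ on which no root vanishes. By injectivity there is an even $\psi$ with $\mu(\phi,\psi)\in y+\n_{\bar0}$. After acting by $\exp\n_{\bar0}$ we may assume $\mu=y$. Apply (\ref{descent}) to $\mu$, with $\fl=\h$. The functions $u_i(g(v)^{-1}\phi)$ and the coordinates of $\pi(\mu)$ are $\g$-invariant. Their number is $\dim V-\dim\n$, as (\ref{site}) requires.

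On the coisotropic submanifold $\mu^{-1}(\fb)$, cut out by $(\n,\mu)=0$, these functions equal $u_i(\phi)$ and $(h,\mu)$, $h\in\h$. The latter are independent there, commute with one another, and commute with the constraints on $\mu^{-1}(\fb)$. So the brackets of our functions vanish on $\mu^{-1}(\fb)$. By invariance and (\ref{descent}), they vanish identically.

We record one consequence of (\ref{site}) on the body. Let $\mathcal W$ be the common kernel at $x$ of the differentials of the even site integrals. Let $\mathcal R=\mathcal W^\perp\subset\mathcal W$ be the span of their Hamiltonian vectors. Then $d\mu(\mathcal R)=0$ and $\gz x\subset\mathcal W$. The symplectic form on $\gz x$ has rank $\dim[\gz,y]=\dim\mathcal W/\mathcal R$. Therefore $\mathcal W=\gz x+\mathcal R$, and
\begin{equation}\label{iso}
d\mu:\mathcal W/\mathcal R\longrightarrow[\gz,y]\quad\text{is an isomorphism.}
\end{equation}
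From now on all $V_j$ are admissible, at points $x_j$.

\step{5}{A generic point}
At a body point of $\PP$, put $y_j=\bar\mu_j$, and let $\fl_j$ be its centralizer in $\g$. Let $w_j$ be the projection to $\fl_{j,\bar0}$, along $[\gz,y_j]$, of the constant Laurent coefficient of $\bar L$ at $\lambda_j$. We claim that there is a body point $p$, with $j$-th component in $G_0x_j$, at which the following hold.
\begin{enumerate}
\item[(G1)] $\bar L(\lambda)$ is regular in $\gz$ for all $\lambda\notin\{\lambda_1,\dots,\lambda_N\}$.
\item[(G2)] $w_j$ is regular in $\fl_{j,\bar0}$, and $\ad w_j$ is invertible on $\fl_{j,\bar1}$.
\item[(G3)] The zeros of $(\Delta_1\Delta_2)(\bar L(\lambda))$ away from the $\lambda_j$ are simple. At each zero, all roots vanishing on the semisimple part of $\bar L$ are proportional to one odd root.
\end{enumerate}

Let $\fb_0^-=\h\oplus\n_0^-$ be the negative Borel subalgebra of $\gz$, and let $E$ be the sum of the simple root vectors of $\gz$. We use three results of Kostant \cite{kostant}.
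\begin{itemize}
\item Every element of $E+\fb_0^-$ is regular.
\item At a regular element, the gradients of the invariant polynomials span the centralizer.
\item There is a graded subspace $\mathfrak s\subset\n_0^-$ on which suitable basic invariants $I_1,\dots,I_r$ of $\gz'$ give homogeneous linear coordinates $\sigma_i=I_i(E+\sigma)$.
\end{itemize}
Give a component of height $-i$ the weight $i+1$. For $X\in\fb_0^-$, homogeneity shows that $I_i(E+X+\sigma)-\sigma_i$ depends only on $X$ and on coordinates of $\sigma$ of smaller weight. Thus
\begin{equation}\label{slice}
\sigma\longmapsto(I_i(E+X+\sigma))_{i\le r}\quad\text{is an isomorphism }\mathfrak s\to\C^r .
\end{equation}

Move $x_j$ by $G_0$ so that $y_j^0=\mu(x_j)$ lies in $\h$ and has a standard Levi subalgebra $\fl^0_j\cap\gz$ as its centralizer in $\gz$. Consider the irreducible family of body points
\[
L_\infty=c+E+v,\quad v\in\n_0^-,\qquad(\phi_j,\psi_j)=u_jx_j,\quad u_j\in\exp\n_0^- .
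\]
These $L_\infty$ lie in $\mathcal O$, because $(\Ad e^{X\lambda^{-k}}c)_+=c+[X,J]$. Every member has $\bar L(\lambda)\in E+\fb_0^-$, which gives (G1).

For (G2), let $w$ be the constant coefficient at $\lambda_j$. Its Cartan component $y'$ is the same for all members. The element $w_j$ is conjugate to the projection of $\Ad u_j^{-1}(w)\in E+\fb_0^-$ to the standard Levi subalgebra. So it is regular, by Kostant's result for that subalgebra.

Invertibility is a Zariski open condition, and one example for each $j$ suffices. Choose $y''\in y'+\h'$ on which no odd root vanishes. Since the Cartan components of $[\n_0^-,E]$ fill $\h'$, we can choose $u_j$ so that $\Ad u_j(y''+E)$ has Cartan component $y'$. Then choose $v$ so that this element equals $w$. The eigenvalues of $\ad w_j$ on $\fl_{j,\bar1}$ are now numbers $\alpha(y'')\ne0$.

For (G3), start from a member satisfying (G2) and replace $v$ by $v+\sigma$. Let $\chi=(\tau,I_1,\dots,I_r)$, with $\tau$ omitted if $\fz=0$. In the target of $\chi$, let $\Sigma$ be the image of the subspaces $\ker\alpha\cap\ker\beta$, where $\alpha$ is odd and $\beta$ is a root not proportional to it. This set has codimension two. Off $\Sigma$, the function $\Delta_1\Delta_2$ vanishes simply along its zero set. Indeed, the stabilizer in $W$ is trivial for isotropic $\alpha$, and then $\alpha$ is a local coordinate. For non-isotropic $\alpha$ the stabilizer has order two, and $\alpha^2$ is a local coordinate.

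By (\ref{slice}), the map $(\lambda,\sigma)\mapsto\chi(\bar L(\lambda)+\sigma)$ is a submersion everywhere if $\fz=0$. If $\fz\ne0$, it is a submersion except at the critical points of $\tau(\bar L(\lambda))$. By (\ref{J}) this rational function is nonconstant, so it has finitely many critical points. At each of them $\Delta_1\Delta_2\neq0$ for generic $\sigma$, since no odd root vanishes identically on $\h'$. By Sard's theorem, for almost all $\sigma$ the curve misses $\Sigma$ and meets $\{\Delta_1\Delta_2=0\}$ transversally. A small $\sigma$ of this kind preserves (G2), and the claim is proved.

Fix such a point $p$. With $t=\lambda-\lambda_j$, formula (\ref{descent}) applied to $t\bar L$ gives
\begin{equation}\label{local}
\bar L=\Ad g_j(t)\big(y_j/t+w_j(t)\big),\qquad w_j(t)\in\fl_{j,\bar0},\quad g_j(0)=1,\quad w_j(0)=w_j,
\end{equation}
with $g_j(t)$ and $w_j(t)$ holomorphic.

\step{6}{The even integrals}
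This step follows the usual cohomological argument for Hitchin systems \cite{hitchin,markman}, taking care of the non-regular residues. Let $\Xi\subset T_p\bar\PP$ be the span of the Hamiltonian vectors of the even site integrals and of the spectral invariants. It is isotropic. We show that $\Xi^\perp\subset\Xi$.

Let $\zeta\in\Xi^\perp$, and let $\dot L$ be the derivative of $\bar L$ along $\zeta$. By (\ref{iso}), the residue of $\dot L$ at $\lambda_j$ lies in $[\gz,y_j]$. Using the quotients $f^\sharp$, we see that $\zeta$ annihilates $f(\bar L(\lambda))$ for every $f\in\C[\h]^W$ and almost all $\lambda$, hence for all $\lambda\ne\lambda_j$. By (G1), $\dot L(\lambda)$ is then orthogonal to the centralizer of $\bar L(\lambda)$. So the equation
\begin{equation}\label{Y}
\dot L=[Y,\bar L]
\end{equation}
is solvable pointwise. It has local holomorphic solutions away from the poles, since $\ad\bar L$ has constant rank. Near $\infty$ it has a solution with $Y(\infty)=0$, since $\bar L/\lambda^k\to J$ and $\dot L=O(\lambda^{k-1})$.

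Near $\lambda_j$, use (\ref{local}) and split $\Ad g_j^{-1}(\dot L)$ into its components in $[\gz,y_j]$ and $\fl_{j,\bar0}$. The first has at most a simple pole. On $[\gz,y_j]$ the operator $t\,\ad(y_j/t+w_j(t))$ is invertible at $t=0$, so this component of (\ref{Y}) has a holomorphic solution. The second component is holomorphic, and for $t\ne0$ it is orthogonal to the centralizer of $w_j(t)$ in $\fl_{j,\bar0}$. By (G2), $\ad w_j(t)$ has constant rank on $\fl_{j,\bar0}$ near $t=0$. So this component also has a holomorphic solution.

Differences of local solutions are sections of the vector bundle $\mathcal Z$ on $\mathbb P^1$ whose sections commute with $\bar L$ and vanish at $\infty$. For sufficiently many distinct generic points $\kappa_i$ we have $H^1(\mathbb P^1,\mathcal Z(\sum\kappa_i))=0$. Therefore (\ref{Y}) has a global solution
\[
Y=\sum_i\frac{Y_i}{\kappa_i-\lambda},\qquad[Y_i,\bar L(\kappa_i)]=0 .
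\]
Each $Y_i$ is the gradient at $\bar L(\kappa_i)$ of some $f\in\C[\h]^W$. By (\ref{flow}), a vector of $\Xi$ induces the same $\dot L$ as $\zeta$. Their difference lies in $\Xi^\perp$ and induces $\dot L=0$. By (\ref{iso}) it is a combination of Hamiltonian vectors of site integrals. Hence $\zeta\in\Xi$.

Thus $\Xi$ is Lagrangian. Among the even site integrals and the spectral invariants we choose $F_1,\dots,F_d$ with independent differentials at $p$.

\step{7}{Integrals at the zeros of the odd roots}
Let $z$ be one of the zeros in (G3), and let $\alpha$ be the corresponding odd root. After a constant conjugation, apply (\ref{descent}) at $X_0=\bar L(z)$, with semisimple part $s\in\h$.

\emph{Isotropic $\alpha$.} Here $\fl=\h\oplus\C e_\alpha\oplus\C e_{-\alpha}$ and $X_0=s$. Write $\pi(X)=y+\xi e_\alpha+\eta e_{-\alpha}$ with $y\in\h$, and put $A=\alpha(y)$. Where $A\ne0$, conjugating $\pi(X)$ into $\h$ gives
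\begin{equation}\label{sharp}
f^\sharp(X)=f(y)+(\partial_{h_\alpha}f)(y)\,\frac{\xi\eta}{A},
\end{equation}
where $h_\alpha$ is a nonzero multiple of $[e_\alpha,e_{-\alpha}]$; see \cite[Proposition 1.2]{sergeev}. No even root vanishes at $s$, so we can choose $f\in\C[\h]^W$ with $\partial_{h_\alpha}f(s)\ne0$.

By (G3), $A(L(\lambda))$ has a unique simple zero $\hat z$ near $z$. It is an even algebraic function on $\PP$ near $p$. Integrating (\ref{sharp}) over a small circle around $z$, we get
\begin{equation}\label{K}
K_z:=\frac1{2\pi i}\oint f^\sharp(L(\lambda))\,d\lambda=\xi_z\eta_z .
\end{equation}
Here $\eta_z=\eta(L(\hat z))$, and $\xi_z$ is $\xi(L(\hat z))$ times an invertible even function. The contour integral shows that $K_z$ is a holomorphic function of finitely many spectral invariants.

\emph{Non-isotropic $\alpha$.} Here $\fl=osp(1|2)\oplus\ker\alpha$. Write the first component of $\pi(X)$ as
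\[
\begin{pmatrix}u&q&\rho\\r&-u&\delta\\\delta&-\rho&0\end{pmatrix}.
\]
By (G1), this component of $X_0$ is a nonzero nilpotent of $sl(2)$, and we may assume $q\neq0$. Put
\begin{equation}\label{Gamma}
A=u^2+qr+2\rho\delta,\qquad\Gamma=\frac{q\delta+u\rho}{\sqrt q}.
\end{equation}
An odd element of $osp(1|2)$ with parameters $\epsilon_1,\epsilon_2$ acts by
\[
\dot u=\epsilon_1\delta+\epsilon_2\rho,\quad\dot q=-2\epsilon_1\rho,\quad\dot r=2\epsilon_2\delta,\quad
\dot\rho=-u\epsilon_1-q\epsilon_2,\quad\dot\delta=u\epsilon_2-r\epsilon_1 .
\]
Substitution gives $\dot A=0$ and $\dot\Gamma=-\epsilon_1A/\sqrt q$. The odd part generates $osp(1|2)$. So by Step 3, $A$ is $\g$-invariant and $\Gamma$ is $\g$-invariant modulo $A$.

Again $A(L(\lambda))$ has a unique simple zero $\hat z$ near $z$. Put $\Gamma_z=\Gamma(L(\hat z))$. Eliminating $d\hat z$ by means of $A(L(\hat z))=0$, we find
\[
d\Gamma_z=(Y,dL(\hat z)),\qquad Y=\Big(\nabla\Gamma-\frac{\partial_\lambda\Gamma(L)}{\partial_\lambda A(L)}\nabla A\Big)\Big|_{\lambda=\hat z}.
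\]
Both gradients commute with $L(\hat z)$, because $A$ vanishes there. So $\Gamma_z$ is of spectral type at $\hat z$. It commutes with the $H_{a,\ell}$, the spectral invariants, the site integrals, all $K_{z'}$, and all $\Gamma_{z'}$ with $z'\ne z$.

\step{8}{Independence and counting}
On $\go$ consider the symmetric form $B_\lambda(X,X')=([X,X'],\bar L(\lambda))$. Its determinant is a nonzero multiple of $\Delta(\bar L(\lambda))$, and its kernel is the kernel of $\ad\bar L(\lambda)$ on $\go$.

At an isotropic zero, $\ker B_z$ is spanned by $e_{\pm\alpha}$ and the determinant has a double zero. At a non-isotropic zero, $\ker B_z$ is a line and the determinant has a simple zero. In both cases the order of the zero equals $\dim\ker B_z$. Expanding the determinant shows that $\partial_\lambda B_\lambda|_{\lambda=z}$ is nondegenerate on $\ker B_z$.

At $p$, the differentials of $\xi_z,\eta_z$, or of $\Gamma_z$, are $(X,dL(z))$ with $X$ running over a basis of $\ker B_z$. The variation of $\hat z$ does not contribute, since its coefficient is odd. By (\ref{r}), the brackets at $p$ of functions attached to different zeros vanish. At one zero they are given, up to sign, by $\partial_\lambda B_\lambda|_{\lambda=z}$. Since $[e_\alpha,e_\alpha]=0$ for isotropic $\alpha$, the only nonzero brackets at $p$ are
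\begin{equation}\label{brackets}
\{\xi_z,\eta_z\}\ne0,\qquad\{\Gamma_z,\Gamma_z\}\ne0 .
\end{equation}
The same computation applies at all nearby body points.

Put $\gamma_z=\Gamma_z/\sqrt{\{\Gamma_z,\Gamma_z\}}$. By the Jacobi identity, $\{\Gamma_z,\Gamma_z\}$ commutes with $\Gamma_z$ and with everything that commutes with $\Gamma_z$. So $\gamma_z$ keeps all the commutation properties of $\Gamma_z$, and $\{\gamma_z,\gamma_z\}=1$.

Let $\theta_1,\dots,\theta_{s_0}$ be the odd site integrals. They commute with all functions of $L$. By (\ref{brackets}), the differentials of $F,\theta,\xi,\eta,\gamma$ are independent at $p$.

It remains to count the numbers $s_1$ and $s_2$ of isotropic and non-isotropic zeros. At $\infty$ the rational function $\Delta_i(\bar L)$ has a pole of order $k\deg\Delta_i$. By (\ref{local}) and (G2), near $\lambda_j$ an odd root behaves like $\alpha(y_j)/t$ if $\alpha(y_j)\neq0$, and otherwise stays bounded and away from zero. Here $y_j$ is conjugated into $\h$. Equating the numbers of zeros and poles gives
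\begin{equation}\label{count}
s_i=k\deg\Delta_i+\sum_{j=1}^N\#\{\text{factors }\alpha\text{ of }\Delta_i:\ \alpha(y_j)\ne0\},\qquad i=1,2 .
\end{equation}
Together with (\ref{site}), this yields
\begin{equation}\label{total}
2s_1+s_2=k\dim\go+\sum_j\dim[\go,y_j]=2d'-2s_0 .
\end{equation}
In particular $s_2$ is even. Number the $K_z$ and $\gamma_z$, and take
\begin{equation}\label{family}
F_1,\dots,F_d,\quad\theta_1,\dots,\theta_{s_0},\quad K_1,\dots,K_{s_1},\quad\gamma_1\gamma_2,\ \dots,\ \gamma_{s_2-1}\gamma_{s_2}.
\end{equation}
These are $d+d'$ integrals in involution. They are functionally independent, because $F,\theta,\xi,\eta,\gamma$ are part of a coordinate system and $K_i=\xi_i\eta_i$. All these functions are algebraic. So the identities above continue analytically, and the nondegeneracy conditions hold outside a hypersurface of the body.

\step{9}{Normal form}
We use the super Darboux theorem in Carath\'eodory's form: homogeneous functions with independent differentials and constant brackets extend to local Darboux coordinates. It follows by straightening their Hamiltonian fields one at a time \cite{shander1}. Extend $F,\theta,\gamma$ to coordinates $(F,F^*,\theta,\theta^*,\gamma,\omega)$. By (\ref{total}), $\omega$ consists of $2s_1$ odd variables. The functions commuting with $F,\theta,\gamma$ form the algebra $\mathcal C$ of functions of $(F,\theta,\omega)$, and $K_i\in\mathcal C$.

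Grade by degree in the odd variables. The linear parts of $\xi_i$ and $\eta_i$ are orthogonal to $\theta$ and $\gamma$, so they involve only $\theta$ and $\omega$. Their product is the quadratic part of $K_i$ and does not depend on $F^*$. Freeze $F^*$ in the two factors and rescale them. By (\ref{brackets}), we obtain canonical pairs $\xi_i^0,\eta_i^0\in\mathcal C$, which can replace $\omega$, such that
\[
K_i=\beta_i(F)\,\nu_i+\text{terms of degree}\ge4,\qquad\nu_i=\xi_i^0\eta_i^0,\quad\beta_i\ne0 .
\]

Choose constants $t_i$ so that $\sum\epsilon_it_i\beta_i\ne0$ at the given point for every nonzero $\epsilon\in\{0,\pm1\}^{s_1}$, and put $K=\sum t_iK_i$. The bracket with the quadratic part of $K$ is diagonal on monomials. Its kernel consists of the functions of $(F,\theta,\nu)$, and it is invertible on the span of the other monomials. Successive canonical maps $\exp\{S,\cdot\}$, with $S\in\mathcal C$ of degree $4,6,\dots$, therefore turn $K$ into a function of $(F,\theta,\nu)$. There are finitely many such maps, and they fix $F,\theta,\gamma$.

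Now let $\Phi\in\mathcal C$ commute with $K$. Subtract the part of $\Phi$ that depends only on $(F,\theta,\nu)$. The lowest-degree term of the remainder commutes with the quadratic part of $K$, so the remainder is zero. In particular, every $K_i$ and every $H_{a,\ell}$ is a function of $(F,\theta,\nu)$. Since $\beta_i\ne0$, the $\nu_i$ are in turn functions of $F,\theta$ and the $K_i$. Finally, extend $F,\theta,\gamma$ and the transformed pairs $\xi^0,\eta^0$ to Darboux coordinates. We have proved the following.

\begin{Theorem}
Let $\g$ be one of the superalgebras (\ref{list}), and let $J$ satisfy (\ref{J}). Let $k\ge1$, $N\ge0$, the constants $c_i$ and the distinct numbers $\lambda_j$ be arbitrary. Suppose that each $V_j$ is admissible, for example a vector module or a large module.
\begin{enumerate}
\item[(i)] Under the constraint (\ref{constraint}), the $x$-part and all $t$-parts are commuting polynomial Hamiltonian systems on $\C^{2d|2d'}$, with Darboux coordinates $(Q,P,\phi_j,\psi_j)$.
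\item[(ii)] They are Liouville integrable. The $d+d'$ algebraic integrals (\ref{family}) are in involution and functionally independent. Each $\gamma_i$ is itself an integral, and $s_1,s_2$ are given by (\ref{count}).
\item[(iii)] Near every point outside a hypersurface, there are Darboux coordinates $(F,F^*,\theta,\theta^*,\gamma,\xi^0,\eta^0)$ in which all $H_{a,\ell}$ depend only on $F$, $\theta$ and the products $\xi_i^0\eta_i^0$.
\end{enumerate}
\end{Theorem}

In these coordinates $F^*$ and $\theta^*$ move linearly in time, and each pair $(\xi_i^0,\eta_i^0)$ is multiplied by reciprocal exponentials. Action-angle descriptions on supermanifolds are discussed in Refs.~\cite{shander2,landi}. The point here is that the actions are algebraic functions, constructed from $L$ and the site integrals.

We turn to the integrals that are normally used in binary nonlinearization. Suppose that every $V_j$ is a vector module, so that $s_0=0$. Let $\mathcal H$ be the family of polynomials $H_{a,\ell}$, $f_j$ and, where they occur, $f_j'$. By Step 9, every member is a function of the $d+s_1$ even functions $F_i,K_i$. So at most $d+s_1$ members are independent.

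Conversely, $I(L(\kappa))=I(D(\kappa))$ is a rational function of $\kappa$ with fixed poles of bounded order. Hence each spectral invariant is a polynomial in finitely many $H_{a,\ell}$. By Step 6 and (\ref{K}), the $F_i$ and $K_i$ are holomorphic functions of finitely many members of $\mathcal H$. The product of their differentials is nonzero, so by the chain rule some $d+s_1$ members of $\mathcal H$ are independent. With (\ref{count}) and (\ref{total}), this gives the second result.

\begin{Theorem}
In Theorem 1, let every $V_j$ be a vector module; the case $N=0$ is allowed for every $\g$. The maximal number of functionally independent members of $\mathcal H$ is exactly
\[
d+d'-s_2/2 .
\]
Thus $\mathcal H$ is complete if and only if $\g$ has no non-isotropic odd root. In particular, the constrained flows of $gl(m|n)$ and $osp(2m|2n)$, and the stationary flows of $D(2,1;\alpha)$ and $F(4)$, are Liouville integrable with polynomial integrals at every order. For $osp(2m+1|2n)$ the deficiency is $nk+N'$, where $N'$ is the number of modules $V_j$ with symplectic even part.
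\end{Theorem}

\begin{Remark}\rm
The results compare with Ref.~\cite{yhh} as follows.

1) That paper concerns $osp(1|2)$ with $k=1$, where $d=2N+1$, $s_1=0$ and $s_2=2N+2$. By Theorem 2, only $2N+1$ of its $3N+2$ integrals are independent. This can also be checked directly. In its normalization, the entries $u,q,r,\rho,\delta$ of the residue of $L$ at $\lambda_j$ are
\[
-\tfrac14(\psi_1\phi_1-\psi_2\phi_2),\ \ -\tfrac12\psi_2\phi_1,\ \ -\tfrac12\psi_1\phi_2,\ \ \tfrac14(\psi_2\phi_3-\psi_3\phi_1),\ \ -\tfrac14(\psi_1\phi_3+\psi_3\phi_2).
\]
They give $u^2+qr+2\rho\delta=f_j^2/16$. So its generating function satisfies
\[
\lambda^2\tilde F=\lambda^2+\tilde F_2+\sum_{j=1}^N\Big(\frac{h_j}{\lambda-\lambda_j}+\frac{f_j^2}{16(\lambda-\lambda_j)^2}\Big),
\]
and all its integrals are polynomials in the $2N+1$ functions $\tilde F_2,h_j,f_j$. The system is nevertheless integrable. The missing integrals come from evaluating $\Gamma$ of (\ref{Gamma}) on $L$ at the $2N+2$ zeros of $\lambda^2\tilde F$.

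2) Isotropic roots do not occur for $osp(1|2)$, and they behave differently. Their actions $K_i$ are functions of the Hamiltonians, so the oscillators $\xi_i^0,\eta_i^0$ really move under the hierarchy. For $gl(m|n)$ with $V_j=\C^{m|n}$ there are $kmn+Nn$ oscillators, and $\mathcal H$ contains $\frac k2(m+n)(m+n-1)+N(m+n)$ independent integrals.
\end{Remark}

\section{Conclusions and Discussions}

We have nonlinearized the super AKNS hierarchies of the superalgebras (\ref{list}) under implicit constraints of every order, and proved that the resulting systems are Liouville integrable. The proof rests on one count. The zeros of $\det(\ad\bar L(\lambda)|_{\go})$ account for exactly those odd directions that the site integrals leave over. The type of the vanishing root then decides whether the usual polynomial integrals detect these directions.

Several cases are not covered. Step 5 uses the freedom to add a constant to $L_\infty$, which is absent for the explicit constraint $k=0$. It also uses $\tau(J)\neq0$ and the presence of even roots, and the latter excludes $gl(1|1)$. We make no claim for modules that are not admissible. For $osp(2m+1|2n)$ and $G(3)$, Theorem 2 shows that $\mathcal H$ is incomplete, but it does not decide whether other polynomial integrals can replace the products $\gamma_i\gamma_j$. Finally, the normal form is local. Its global version, including real forms and the monodromy of the odd variables, remains to be studied.

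\end{document}
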